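\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\F{\mathfrak F}
\def\G{\mathfrak G}
\def\W{\mathcal W}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\C{\mathcal C}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\def\proofof#1{\begin{proof}[Proof of #1]}
\def\case#1#2{\par\noindent{\underline{\it Case~#1.}}\emph{ #2}\\}
\def\step#1#2{\par\noindent{\underline{\it Step~#1.}}\emph{ #2}\\}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title{Riesz-type problems without a critical mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sets of given volume in $\R^3$ which minimise the perimeter plus a repulsive interaction with a radial, decreasing and positive definite kernel. For the Coulomb kernel, minimisers exist exactly up to a critical mass. We show that in general there is no such threshold: for any two disjoint compact sets $I,J\subseteq(1,\sqrt3)$ there is a kernel for which minimisers exist at every volume in $I$ and at no volume in $J$. Moreover, existence is not monotone in the strength of the repulsion, and the components of a generalised minimiser can have different volumes and shapes. The main tool is a Li--Yau inequality, with rigidity, for a non-local bending energy.
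\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the liquid drop model of Gamow~\cite{Gam}, a nucleus is a set held together by surface tension and pushed apart by its own charge. A light nucleus is round, while a heavy one lowers its energy by splitting into fragments; see~\cite{CMT} for a survey. Following Novaga and Pratelli~\cite{NP}, we allow a general repulsive kernel $g$ and consider
\[
\F_\eps(E):=P(E)+\eps\iint_{E\times E}g(y-x)\,dy\,dx\,,\qquad E\subseteq\R^3\,.
\]
The first question about this energy is to determine the set
\[
\M(g):=\big\{m>0:\ \F_1\text{ has a minimiser among the sets of volume }m\big\}\,.
\]
The picture of fission suggests that $\M(g)$ should be an interval, whose right endpoint is a \emph{critical mass}. Beyond it one looks for \emph{generalised minimisers}. These are finite families $E^1,\dots,E^H$ of sets of positive volume, called components, which minimise $\sum_i\F_\eps(E^i)$ among all finite families with the same total volume.

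For Gamow's kernel $g(x)=1/|x|$, this picture has recently been confirmed by Chodosh and Gianocca~\cite{CG}: $\M(g)=(0,m_*]$, and all minimisers are balls. The same holds for $|x|^{-s}$ when $s$ is close to $0$~\cite{BC} or to $1$~\cite{GZ}, and for $1/|x|$ in the plane~\cite{Pl}. For the other Riesz kernels we refer to~\cite{KM,FN,MPR}. The last paper also discusses the conjecture that generalised minimisers consist of equal balls.

For general decreasing kernels, generalised minimisers always exist~\cite{NP}, and in the radial case balls are optimal when the perimeter dominates~\cite{NP,CFP}. If the kernel is sufficiently screened, minimisers exist at every volume~\cite{BDT,CDR}. It is also known that screening can produce minimisers which are not balls~\cite{BMP,MNS}. These results leave open the weakest form of the picture, in which nothing is said about shapes: if a drop of volume $m$ must split, must every larger drop split as well?

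We show that the answer is negative in the physical dimension, even for bounded kernels with all the structural properties used in~\cite{NP}. In fact, existence and non-existence can alternate in any finite pattern. We call $\K^+$ the class of the continuous, integrable, strictly positive, radial, non-increasing and positive definite functions on $\R^3$.

\begin{theorem}\label{main}
Let $I,J\subseteq(0,+\infty)$ be disjoint, non-empty compact sets with $\max I<\sqrt3\,\min J$. Then there exists $g\in\K^+$ such that
\[
I\subseteq\M(g)\,,\qquad J\cap\M(g)=\emptyset\,.
\]
In particular, $\M(g)$ can have arbitrarily many connected components.
\end{theorem}

Since $g$ is not homogeneous, increasing $\eps$ is not the same as increasing the volume. There is no threshold in $\eps$ either: a stronger repulsion can prevent fission.

\begin{theorem}\label{coupling}
There exist $g\in\K^+$ and $0<\eps_1<\eps_2<\eps_3$ such that, among the sets with the volume of the unit ball, $\F_{\eps_1}$ and $\F_{\eps_3}$ have a minimiser, while $\F_{\eps_2}$ has none.
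\end{theorem}

Finally, the fragments need not resemble each other.

\begin{theorem}\label{fragments}
For every $\eta>0$ there exists $g\in\K^+$ such that each generalised minimiser of $\F_1$ with volume $3$ has exactly two components. One differs from a ball of volume $1$ by a set of measure less than $\eta$. The other has diameter larger than $1/\eta$.
\end{theorem}

Let us describe the mechanism. We start from a kernel of range $1$, whose strength is tuned to cancel the surface tension of a flat interface. This critical regime appears in~\cite{Peg}, and Muratov, Novaga and Simon~\cite{MNS} showed, in the plane, that what remains is a bending energy. In $\R^3$, in suitable units, a large ball then costs $1$ and a large spherical shell of thickness $1$ costs $2$, whatever their radii. A shell is far wider than a ball of the same volume $m$. We can therefore add a weak, decreasing kernel which charges $m^2$ to the ball and only $m^2/2$ to the shell. Now one shell and two equal balls have the same energy $2+m^2/2$, and this is the optimal value for all $\sqrt2<m<\sqrt6$. A small perturbation breaks the tie, and we can choose the winner as a function of $m$.

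The main work is to exclude all other shapes. To this end we prove a non-local version of the monotonicity formula of L.~Simon~\cite{Sim} and of the Li--Yau inequality~\cite{LY}, and we identify the cases of asymptotic equality. Balls and shells also compete in the model with a local bending energy studied in~\cite{GNR}. Our kernels have several length scales, so the theorems do not decide the open cases of the Riesz problem. We do not know whether the restriction involving $\sqrt3$ can be removed.

The paper is organised as follows. Section~\ref{secnot} introduces the bending energy. Section~\ref{secLY} contains the monotonicity formula and the Li--Yau inequality. In Section~\ref{secex} we build the kernels and prove the three theorems.

\section{Notation and preliminary results}\label{secnot}

We write $B_r(x)$ for the open ball and $B_r:=B_r(0)$. If $E$ has ${\rm C}^1$ boundary, then $\nu$ is its outer normal and $\sigma$ is the area measure on $\partial E$. We identify a radial function with its profile.

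The class $\K$ is defined as $\K^+$, with ``non-negative'' in place of ``strictly positive''. Positive definite means that $\iint g(y-x)\,d\mu(y)\,d\mu(x)\ge0$ for every finite signed measure $\mu$. The class $\K$ is a convex cone, it is invariant under dilations, and it contains $e^{-|x|^a}$ for $0<a\le2$, see~\cite{Sch}.

The energy of $\lambda E$ for the kernel $g$ is $\lambda^2$ times the energy of $E$ for the kernel $\lambda^4g(\lambda\,\cdot)$. Hence, in proving our theorems, we may multiply all volumes by a common factor. By the same scaling, \cite[Proposition~1.2, Lemmas~3.4 and~4.1]{NP} give the following.

\begin{prop}\label{genex}
Let $g\in\K^+$ and $m>0$. For every $\eps>0$ there exists a generalised minimiser of volume $m$, and its energy equals $\inf\{\F_\eps(E):|E|=m\}$. Thus the infimum is attained if and only if some generalised minimiser has one component. This is the case when $\eps$ is small enough.
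\end{prop}

We fix once and for all the multiple $g_0$ of the function $z\mapsto|B_{1/2}\cap B_{1/2}(z)|$ for which $\int g_0(z)|z|\,dz=4$. It belongs to $\K$, and it is positive exactly on $B_1$. For $0\le r\le1$ we set
\[
\Gamma(r):=\int_r^1g_0(s)s^2\,ds\,,\qquad \kappa:=\pi^2\int_0^1\Gamma(s)s^2\,ds\,,
\]
and we extend $\Gamma$ by $0$ for $r>1$.

\begin{defin}[Bending energy and mean curvature]
For a bounded open set $E$ with ${\rm C}^1$ boundary, we let
\[
\W(E):=\frac1\kappa\bigg(P(E)-\int_E\int_{E^c}g_0(y-x)\,dy\,dx\bigg)\,.
\]
For $y\in\partial E$ we also let
\begin{align*}
w_r(y)&:=\int_{\S^2}|\nu\cdot\omega|\,\big|\chi_E(y+r\omega)-\chi_{\{\nu\cdot\omega<0\}}\big|\,d\omega\,,&
w&:=\frac1\kappa\int_0^1\Gamma(r)\,w_r\,dr\,,\\
h_r(y)&:=\frac1{4\pi}\int_{\S^2}\big(1-2\chi_E(y+r\omega)\big)\,d\omega\,,&
h&:=\frac{4\pi^2}\kappa\int_0^1\Gamma(r)\,r\,h_r\,dr\,.
\end{align*}
\end{defin}

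The first identity below is the boundary representation of~\cite[Lemma~3.1]{MNS} (see also~\cite{BDT}), written for our kernel.

\begin{lemma}\label{repr}
One has $\W(E)=\int w\,d\sigma$ and $h^2\le16\pi w$. If $R\ge1/2$, then
\[
\W(B_R)=1\,,\qquad \W\big(B_{R+1}\setminus\overline{B_R}\big)=2\,.
\]
\end{lemma}

\begin{proof}
Let us define
\[
d(z):=\int(\nu\cdot z)_+\,d\sigma-|E\setminus(E-z)|\,,\qquad D(r):=\int_{\S^2}d(r\omega)\,d\omega\,.
\]
The Lipschitz function $z\mapsto|E\setminus(E-z)|$ has gradient $\int\chi_E(y-z)\nu(y)\,d\sigma(y)$. Moreover,
\begin{equation}\label{affine}
w_r(y)=\pi+\int_{\S^2}(\nu\cdot\omega)\,\chi_E(y+r\omega)\,d\omega\,.
\end{equation}
Hence $D(0)=0$ and $D'(r)=\int w_r\,d\sigma\ge0$. The normalisation of $g_0$ then gives
\begin{equation}\label{WD}
\kappa\W(E)=\int_0^1g_0(r)r^2D(r)\,dr=\int_0^1\Gamma(r)D'(r)\,dr=\kappa\int w\,d\sigma\,.
\end{equation}

If $h_r(y)\ge0$, the directions $\omega$ with $\nu\cdot\omega<0$ and $y+r\omega\notin E$ fill an area at least $2\pi h_r$. On a hemisphere, $|\nu\cdot\omega|$ is distributed on $[0,1]$ with constant density $2\pi$, so $w_r\ge2\pi\int_0^{h_r}s\,ds=\pi h_r^2$. The case $h_r<0$ is symmetric. The Cauchy--Schwarz inequality now yields $h^2\le16\pi w$.

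For $B_R$ and for its complement, $w_r=\pi r^2/(4R^2)$ whenever $r\le2R$. Each boundary sphere of the two sets in the statement therefore contributes exactly $1$ to $\W$.
\end{proof}

\begin{defin}[The class $\C_\Lambda$]
Given $\Lambda>0$, we call $\C_\Lambda$ the class of the non-empty, bounded, connected open sets $E$ with ${\rm C}^1$ boundary such that $\W(E)\le\Lambda$ and
\begin{equation}\label{Lmin}
P(E)\le P(F)+\Lambda|E\Delta F|\qquad\text{for every measurable }F\subseteq\R^3\,.
\end{equation}
\end{defin}

We recall some standard facts on the sets satisfying~\eqref{Lmin} for compactly supported variations, see~\cite[Chapters~21, 26 and~28]{Mag}. In $\R^3$ they are equivalent to open sets with ${\rm C}^1$ boundary. They satisfy $\sigma(B_1(x))\le C$ for all $x$, and $|E\cap B_1(x)|\ge c>0$ for $x\in\overline E$, with constants depending only on $\Lambda$. Every sequence of such sets has a subsequence converging in $L^1_{\rm loc}$ to a set of the same kind. Along it the area measures converge locally weakly*, and limits of boundary points are boundary points.

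For $E\in\C_\Lambda$, $x\in\overline E$ and $r\ge1$, these estimates and the connectedness of $E$ give
\begin{equation}\label{density}
\sigma(B_r(x))\le Cr^3\,,\qquad|E\cap B_r(x)|\ge c\min\{r,|E|\}\,,\qquad\diam E\le C|E|\,.
\end{equation}
The first bound holds for every $x\in\R^3$.

\section{A monotonicity formula and a Li--Yau inequality}\label{secLY}

In this section $\Lambda$ is fixed, and the constants may depend on it. Our goal is the following result.

\begin{prop}[Li--Yau inequality and rigidity]\label{LY}
One has $c_0:=\inf_{\C_\Lambda}\W>0$. Moreover, let $E_j\in\C_\Lambda$ satisfy $|E_j|\to\infty$.
\begin{enumerate}
\item[(a)] One has $\liminf\W(E_j)\ge1$. If $\W(E_j)\to1$ then, up to translations, the sets $|E_j|^{-1/3}E_j$ converge in $L^1$ to a ball.
\item[(b)] Assume also that $\diam E_j\ge\lambda|E_j|^{1/2}$ for some $\lambda>0$. Then $\liminf\W(E_j)\ge2$. If $\W(E_j)\to2$ then, up to translations and to a subsequence, the sets $|E_j|^{-1/2}\overline{E_j}$ converge in the Hausdorff distance to a subset of a sphere of area at most $1$.
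\end{enumerate}
\end{prop}

We first show that $h$ acts as a mean curvature on slowly varying vector fields. We write $\dv_\tau X:=\dv X-\nu\cdot DX\nu$.

\begin{lemma}[First variation]\label{firstvar}
For every $E\in\C_\Lambda$ and every $X\in{\rm C}^3(\R^3;\R^3)$,
\[
\bigg|\int\big(\dv_\tau X-h\,X\cdot\nu\big)\,d\sigma\bigg|\le C\,\W(E)\,\|DX\|_\infty+C\int\|D^3X\|_{L^\infty(B_1(y))}\,d\sigma(y)\,.
\]
\end{lemma}

\begin{proof}
We have $h=\varphi*\chi_{E^c}-\varphi*\chi_E$, where $\varphi(z):=\pi\Gamma(|z|)/(\kappa|z|)$. This function belongs to $W^{1,1}(\R^3)$, and $\int\varphi(z)(\nu\cdot z)_+\,dz=1$ for each unit vector $\nu$. We apply the divergence theorem to $(\varphi*\chi_{E^c})X$ in $E$ and to $(\varphi*\chi_E)X$ in $E^c$, and find
\[
\int h\,X\cdot\nu\,d\sigma=\int_{B_1}\int_{E\setminus(E-z)}\Phi(x,z)\,dx\,dz\,,
\]
where
\[
\Phi(x,z):=\varphi(z)\big(\dv X(x)+\dv X(x+z)\big)+\nabla\varphi(z)\cdot\big(X(x+z)-X(x)\big)\,.
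\]

Let $N_z(x)$ be the number of points at which the segment from $x$ to $x+z$ leaves $E$ transversally. By the area formula, for every bounded Borel function $f$,
\[
\int N_zf\,dx=\int(\nu\cdot z)_+\int_0^1f(y-sz)\,ds\,d\sigma(y)\,.
\]
The function $N_z-\chi_{E\setminus(E-z)}$ is non-negative almost everywhere, and its integral is $d(z)$. Also, $|\Phi(x,z)|\le C\|DX\|_\infty(\Gamma(r)/r+g_0(r))$ for $r=|z|\le1$. So, replacing $\chi_{E\setminus(E-z)}$ by $N_z$, we make an error of at most
\[
C\|DX\|_\infty\int_0^1\big(\Gamma(r)+g_0(r)r^2\big)D(r)\,dr\le C\|DX\|_\infty\W(E)\,.
\]
Here we used~\eqref{WD}, together with $\Gamma(r)D(r)\le\int_0^r\Gamma D'\le\kappa\W(E)$.

Next, we have
\[
\int_0^1\Phi(y-sz,z)\,ds=\varphi(z)\int_{-1}^1\dv X(y+sz)\,ds+\nabla\varphi(z)\cdot\int_0^1\big(X(y+sz)-X(y-sz)\big)\,ds\,.
\]
In the Taylor expansion at $y$, the terms containing $D^2X$ cancel by symmetry. The right-hand side is thus $2\varphi(z)\dv X(y)+\nabla\varphi(z)\cdot DX(y)z$, up to an error $C(\varphi+|\nabla\varphi|)\|D^3X\|_{L^\infty(B_1(y))}$. Finally, an integration by parts gives
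\[
\int(\nu\cdot z)_+\big(2\varphi(z)\,{\rm tr}\,A+\nabla\varphi(z)\cdot Az\big)\,dz={\rm tr}\,A-\nu\cdot A\nu
\]
for every matrix $A$. We conclude by taking $A=DX(y)$.
\end{proof}

\begin{lemma}[Monotonicity formula]\label{monot}
Let $E\in\C_\Lambda$, $x\in\R^3$, $1\le\rho<\infty$ and $\rho\le\ell\le\infty$. Writing $r=|y-x|$, one has
\begin{equation}\label{mono}
\begin{split}
\int e^{-r^2/\ell^2}\bigg[\frac{\rho^2}{(\rho^2+r^2)^2}&+\bigg(\frac{(y-x)\cdot\nu}{\rho^2+r^2}-\frac h4\bigg)^2\bigg]d\sigma(y)\\
&\le\int e^{-r^2/\ell^2}\bigg[\frac{h^2}{16}+\frac1{\ell^2}\bigg]d\sigma(y)+\frac C\rho\,.
\end{split}
\end{equation}
In particular,
\begin{equation}\label{quad}
\sigma(B_\rho(x))\le C\rho^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $X(y):=e^{-r^2/\ell^2}(y-x)/(\rho^2+r^2)$ and $q:=(y-x)\cdot\nu/(\rho^2+r^2)$. A direct computation gives
\[
\frac12\dv_\tau X\ge e^{-r^2/\ell^2}\bigg[\frac{\rho^2}{(\rho^2+r^2)^2}+q^2-\frac1{\ell^2}\bigg]\,,\qquad X\cdot\nu=e^{-r^2/\ell^2}q\,.
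\]
Since $\ell\ge\rho$, we have $|D^kX|\le C(\rho+r)^{-1-k}$ for $k\le3$. By the first bound in~\eqref{density}, the error in Lemma~\ref{firstvar} is then at most $C/\rho$. Completing the square in $q^2-hq/2$ gives~\eqref{mono}. The choice $\ell=\infty$ gives~\eqref{quad}, because $\int h^2\,d\sigma\le16\pi\Lambda$.
\end{proof}

From now on we consider a sequence $E_j\in\C_\Lambda$, and we denote by $\sigma_j,\nu_j,w_j,h_j$ the corresponding objects. We say that a sequence of points $x_j\in\partial E_j$ is \emph{flat} if $\int_{B_R(x_j)}w_j\,d\sigma_j\to0$ for every $R>0$.

\begin{lemma}[Flat sequences]\label{flat}
\begin{enumerate}
\item[(i)] If $A_j\subseteq\partial E_j$ are Borel sets with $\sigma_j(A_j)\to\infty$, then there is a flat sequence with $x_j\in A_j$ for large $j$.
\item[(ii)] Let $x_j$ be flat. Up to a subsequence, the sets $E_j-x_j$ converge in $L^1_{\rm loc}$ to a set $F$, and their area measures converge to that of $\partial F$. Moreover, $\partial F$ is a union of parallel planes at mutual distance at least $1$, one of which contains the origin.
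\end{enumerate}
\end{lemma}

\begin{proof}
By Fubini's theorem and~\eqref{density}, the integral over $A_j$ of the function $x\mapsto\int_{B_R(x)}w_j\,d\sigma_j$ is at most $CR^3$ for $R\ge1$. To obtain~(i), we take $R=R_j\to\infty$ with $R_j^3/\sigma_j(A_j)\to0$.

In~(ii), the convergence and the fact that $\partial F$ is a ${\rm C}^1$ surface through the origin were recalled in Section~\ref{secnot}. We may assume $x_j=0$. By~\eqref{affine}, $w_j$ is the sum of a fixed constant and of $\nu_j\cdot Y_j$, where $Y_j$ is the convolution of $\chi_{E_j}$ with a fixed integrable field supported in $\overline{B_1}$. The fields $Y_j$ are continuous and converge locally uniformly. Since both $\sigma_j$ and $\nu_j\sigma_j=-D\chi_{E_j}$ converge, so does $w_j\sigma_j$, and the function $w$ of the set $F$ vanishes on $\partial F$. This means that $F\cap B_1(y)$ is a half-ball for each $y\in\partial F$. Hence $\partial F$ consists of planes at mutual distance at least $1$, which are then parallel.
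\end{proof}

\begin{lemma}\label{PV}
If $|E_j|\to\infty$, then $\limsup P(E_j)/|E_j|\le2$.
\end{lemma}

\begin{proof}
Fix $0<\eta<1/2$. Let $\zeta\ge0$ be continuous and radial, with integral $1$ and with compact support in $\{(2+2\eta)^{-1}<|z|<1/2\}$. The integral of $\zeta$ over any plane is at most $1+\eta$. Let $A_j$ be the set of the points $y\in\partial E_j$ such that
\[
\zeta*\chi_{E_j}(y)\ge\frac12-\eta\,,\qquad\zeta*\sigma_j\le1+2\eta\quad\text{in }B_1(y)\,.
\]
A translate of the support of $\zeta$ meets at most one of the planes in Lemma~\ref{flat}(ii), so every flat sequence eventually belongs to $A_j$. By Lemma~\ref{flat}(i), applied to subsequences, $\sigma_j(\partial E_j\setminus A_j)$ is bounded. On the other hand,
\[
\Big(\frac12-\eta\Big)\sigma_j(A_j)\le\int_{E_j}\int_{A_j}\zeta(x-y)\,d\sigma_j(y)\,dx\le(1+2\eta)|E_j|\,,
\]
and $\eta$ is arbitrary.
\end{proof}

A flat sequence is \emph{double} if there is $T>0$ such that every limit $F$ in Lemma~\ref{flat}(ii) has at least two boundary planes meeting $B_T$. A sequence $x_j$ is \emph{round} if
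\[
\int_{\{|y-x_j|\ge\rho_j\}}\bigg(\frac{(y-x_j)\cdot\nu_j}{|y-x_j|^2}-\frac{h_j}4\bigg)^2d\sigma_j(y)\to0\qquad\text{whenever }\rho_j\to\infty\,.
\]

\begin{lemma}\label{theta}
Let $x_j$ be flat. Then, whenever $\ell_j\to\infty$,
\begin{equation}\label{local}
\liminf\int e^{-|y-x_j|^2/\ell_j^2}\bigg[\frac{h_j^2}{16}+\frac1{\ell_j^2}\bigg]d\sigma_j\ge\pi\,.
\end{equation}
Let moreover $\theta=1$, or let $\theta=2$ and $x_j$ be double. Then
\begin{equation}\label{global}
\liminf\W(E_j)\ge\liminf\frac1{16\pi}\int h_j^2\,d\sigma_j\ge\theta\,,
\end{equation}
and if $\W(E_j)\to\theta$ the sequence $x_j$ is round.
\end{lemma}

\begin{proof}
The integral of $\rho^2/(\rho^2+r^2)^2$ over a plane at distance $a$ from the centre is $\pi\rho^2/(\rho^2+a^2)$. We use~\eqref{mono} at $x_j$, with $\ell=\ell_j$ or $\ell=\infty$, and we let first $j\to\infty$ and then $\rho\to\infty$. By Lemma~\ref{flat}(ii), this gives~\eqref{local} and~\eqref{global}. If $\W(E_j)\to\theta$, it also gives
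\[
\lim_{\rho\to\infty}\limsup_{j\to\infty}\int\bigg(\frac{(y-x_j)\cdot\nu_j}{\rho^2+r^2}-\frac{h_j}4\bigg)^2d\sigma_j=0\,.
\]
Removing $\rho^2$ from the denominator changes the first term in the bracket by at most $\rho^2r^{-3}$. Since $\int_{\{r\ge\rho_j\}}r^{-6}\,d\sigma_j\to0$ by~\eqref{quad}, the sequence is round.
\end{proof}

\begin{lemma}[Blow-downs lie on spheres]\label{sphere}
Let $r_j\to\infty$, and assume that the area measures of the sets $E_j/r_j$ converge locally weakly* to a measure $\sigma_\infty\ne0$. Let $Z$ be the set of the limits of $x_j/r_j$ with $x_j$ round, and assume that $\spt\sigma_\infty\subseteq\overline Z$. Then $\spt\sigma_\infty$ lies in a unique sphere or plane $S$, of radius $R\in(0,\infty]$, and $Z\subseteq S$. If the sets $E_j/r_j$ are uniformly bounded, then
\begin{equation}\label{hlimit}
\int h_j^2\,d\sigma_j\to\frac4{R^2}\,\sigma_\infty(\R^3)\,.
\end{equation}
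\end{lemma}

\begin{proof}
Let $V_j$ be the image of the area measure of $E_j/r_j$ under the map $y\mapsto(y,\nu(y))$. Up to a subsequence, $V_j$ converges to a measure $V$ on $\R^3\times\S^2$ whose first marginal is $\sigma_\infty$. Set $t_x(y,\nu):=(y-x)\cdot\nu/|y-x|^2$. If $x\in Z$, the definition of round sequence gives, after rescaling,
\begin{equation}\label{strong}
\int_{Q\times\S^2}\Big(t_x(y,\nu)-\frac{r_j}4\,h_j(r_jy)\Big)^2dV_j\to0\qquad\text{for every compact }Q\not\ni x\,.
\end{equation}
Hence $t_x(y,\nu)=t_{x'}(y,\nu)$ whenever $x,x'\in Z$, $(y,\nu)\in\spt V$ and $y\ne x,x'$. So for each $(y,\nu)\in\spt V$ there is $t\in\R$ such that
\[
\overline Z\subseteq\big\{x:\ (y-x)\cdot\nu=t|y-x|^2\big\}\,.
\]
The last set is a sphere of radius $1/(2|t|)$, or a plane if $t=0$. By~\eqref{quad} we have $\sigma_\infty(B_r(x))\le Cr^2$ for all $r>0$, so $\sigma_\infty$ vanishes on points, lines and circles. Its support can therefore lie in only one sphere or plane. It follows that the set above does not depend on $(y,\nu)$, and that $|t|=1/(2R)$. To get~\eqref{hlimit}, we use~\eqref{strong} for two distinct points of $Z$, together with a partition of unity.
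\end{proof}

\proofof{Proposition~\ref{LY}}
We divide the proof in four steps.

\step{I}{The first lower bounds.}
If $\W(E_j)\to0$ for some $E_j\in\C_\Lambda$, then every sequence $x_j\in\partial E_j$ is flat, against~\eqref{global}. Thus $c_0>0$. If $|E_j|\to\infty$, then $P(E_j)\to\infty$. A flat sequence exists by Lemma~\ref{flat}(i), so $\liminf\W(E_j)\ge1$.

\step{II}{Rigidity in~{\rm(a)}.}
Assume that $\W(E_j)\to1$. It is enough to prove the convergence along a subsequence. By Lemma~\ref{theta}, all flat sequences are round, and none of their subsequences is double. After translating, we may assume that $x_j=0$ is flat. All the local limits of $E_j$ are then half-spaces with the origin on their boundary. The ratio $|E_j\cap B_r|/|B_r|$ therefore converges to $1/2$, locally uniformly for $r\ge1$. For fixed $j$ it vanishes as $r\to\infty$, so it equals $1/4$ at some radii $r_j\to\infty$.

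By~\eqref{quad}, along a subsequence $E_j/r_j\to G$ in $L^1_{\rm loc}$, and the area measures converge to some $\sigma_\infty\ge|D\chi_G|$. Since $|G\cap B_1|=|B_1|/4$, we have $\sigma_\infty\ne0$. If $x\in\spt\sigma_\infty$, then $\sigma_j(B_{a_jr_j}(r_jx))\to\infty$ for some $a_j\to0$, so $x\in Z$ by Lemma~\ref{flat}(i). Also $0\in Z$. By Lemma~\ref{sphere}, $G$ is one of the two sides of a sphere or plane $S$ through the origin. As $G$ fills less than half of $B_1$, it must be a ball. We call $R$ its radius.

We claim that $E_j\subseteq B_{(2R+2)r_j}$ for large $j$. Otherwise, by connectedness, along a subsequence there are points $y_j\in\overline{E_j}$ with $|y_j|=(2R+2)r_j$. The volume of $E_j\cap B_{r_j}(y_j)$ is $o(r_j^3)$, and it diverges by~\eqref{density}. By the relative isoperimetric inequality, $\sigma_j(B_{r_j}(y_j))\to\infty$. These balls then contain a flat sequence, which along a further subsequence gives a point of $Z$ outside $S$. This contradicts Lemma~\ref{sphere}. Hence $E_j/r_j\to G$ in $L^1$, and~(a) follows.

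\step{III}{The blow-down in~{\rm(b)}.}
Let now $r_j:=|E_j|^{1/2}$, and assume that $0\in E_j$. Let $\omega_j$ be the image of $h_j^2\sigma_j/16$ under $y\mapsto y/r_j$. We pass to a subsequence which realises $\liminf\W(E_j)$ and along which $\overline{E_j}/r_j$ converges to a closed set $K$ in the sense of Kuratowski. We may also assume that $\omega_j$ and the area measures of $E_j/r_j$ converge weakly* to $\omega_\infty$ and $\sigma_\infty$. All these measures have bounded mass, and $\sigma_\infty(\R^3)\le2$ by Lemma~\ref{PV}.

Given $x\in K$, we take $y_j\in\overline{E_j}$ with $y_j/r_j\to x$, and we set $d_j:=|E_j|^{2/5}$. The volume of $E_j\cap B_{d_j}(y_j)$ diverges and is $o(d_j^3)$. As in Step~II, these balls contain a flat sequence. Since $d_j=o(r_j)$, \eqref{local} with $\ell_j=\ell r_j$ gives
\begin{equation}\label{gauss}
\int e^{-|y-x|^2/\ell^2}\Big(d\omega_\infty+\frac{d\sigma_\infty}{\ell^2}\Big)\ge\pi\qquad\text{for all }x\in K,\ \ell>0\,.
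\end{equation}
The left-hand side vanishes as $|x|\to\infty$, so $K$ is bounded. The sets $\overline{E_j}/r_j$ are connected and contain the origin. Hence they are uniformly bounded and converge to $K$ in the Hausdorff distance. In particular $K$ is connected, $\diam K\ge\lambda$, and $\spt\sigma_\infty\subseteq K$.

If $x\in K\setminus\spt\sigma_\infty$, letting $\ell\to0$ in~\eqref{gauss} gives $\omega_\infty(\{x\})\ge\pi$. So $K\setminus\spt\sigma_\infty$ is finite, and it is relatively open in $K$. Since $K$ has no isolated points, $K=\spt\sigma_\infty$.

\step{IV}{Conclusion.}
For $T\ge1$, let $A_j^T$ be the set of the points $y\in\partial E_j$ with $|E_j\cap B_T(y)|>|B_T|/4$. By~\eqref{quad},
\[
\frac{|B_T|}4\,\sigma_j(A_j^T)\le\int_{E_j}\sigma_j(B_T(x))\,dx\le CT^2r_j^2\,,
\]
that is, $\sigma_j(A_j^T)\le Cr_j^2/T$. Let $Q$ be an open ball meeting $K$. As $\sigma_\infty(Q)>0$, we can fix $T$ so large that $\sigma_j(r_jQ\setminus A_j^T)\to\infty$. We thus find a flat sequence in $r_jQ\setminus A_j^T$. Its limit sets fill at most a quarter of $B_T$, so the sequence is double. By~\eqref{global}, $\liminf\W(E_j)\ge2$.

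Assume finally that $\W(E_j)\to2$. We choose such a sequence for each ball $Q$ with rational centre and radius which meets $K$. These sequences are round, and by a diagonal argument we may assume that they all converge after rescaling. Hence $K\subseteq\overline Z$, and Lemma~\ref{sphere} gives $K\subseteq S$. By~\eqref{global} and~\eqref{hlimit} we have $32\pi=4\sigma_\infty(\R^3)/R^2$. So $R$ is finite, and $4\pi R^2=\sigma_\infty(\R^3)/2\le1$.
\end{proof}

\section{Existence and non-existence of minimisers}\label{secex}

Given $u,v\in\K$, let $U(m)$ be the mean value of $u(y-x)$ for $x,y$ in a ball of volume $m$. Let $V(m)$ be the mean value of $v(y-x)$ for $x,y$ on a sphere of area $m$. Both functions are continuous and non-increasing on $[0,+\infty)$, with $U(0)=u(0)$ and $V(0)=v(0)$. The next lemma will let us break the tie between one shell and two balls as we wish.

\begin{lemma}\label{dense}
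The functions $m\mapsto c+V(m)-\frac12U(m/2)$, with $c\in\R$ and $u,v\in\K$, are dense in ${\rm C}([1,3])$.
\end{lemma}

\begin{proof}
Their closure is a convex cone containing the constants. For $0<a\le2$, the function $ne^{-|x|^a/n}$ belongs to $\K$, and $ne^{-|x|^a/n}-n\to-|x|^a$ locally uniformly as $n\to\infty$. Using it as $v$, we see that the cone contains $-m^{a/2}$. Using it as $u$, we see that the cone contains $m^{a/3}$. So the cone contains the linear span of the powers $m^\gamma$ with $0\le\gamma\le2/3$. Since $((m^\gamma-1)/\gamma)^k\to(\log m)^k$ as $\gamma\to0$, it contains all polynomials in $\log m$, and these are dense.
\end{proof}

\subsection{The kernel}

We fix $u,v\in\K$ and numbers $c\in\R$, $t\ge0$ and $M\ge3$. From now on the constants may depend on these data, but not on the two parameters $\delta\ll1$ and $L\gg1$. We set $\beta:=\frac12+\delta c$ and $\alpha:=1-\beta-\delta v(0)$, and we define
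\begin{gather*}
k(x):=\alpha e^{-|x|^2/(\delta L)^2}+\beta e^{-|x|^2/L^6}+\delta u\big(x/L^{2/3}\big)+\delta v(x/L)\,,\\
g:=g_0+\frac\kappa{L^4}\,k\,,\qquad\frac1\eps:=1-\frac{\kappa\delta t}{L^2}\,.
\end{gather*}
We always take $\delta$ so small that $\alpha,\beta\in(0,1)$, $k\le2$ and $\delta t\le1$, and $L\ge1$ so large that $1\le\eps\le2$. Then $g\in\K^+$, and $g$ does not depend on $t$. Moreover $\eps^{-1}\F_\eps(E)=\|g_0\|_{L^1}|E|+\kappa\,\G(E)$, where
\[
\G(E):=\W(E)-\frac{\delta t}{L^2}\,P(E)+\frac1{L^4}\iint_{E\times E}k(y-x)\,dy\,dx\,.
\]
So $\F_\eps$ and $\G$ have the same generalised minimisers. We work at volume $mL^2$, and for $n\in\{1,2\}$ we define
\begin{gather*}
e_n(m):=n+\frac{m^2}n+\delta f_n(m)\,,\\
f_1(m):=m^2U(m)\,,\qquad f_2(m):=m^2\big(c+V(m)\big)-2tm\,.
\end{gather*}
Notice that
\begin{equation}\label{Delta}
e_2(m)-2e_1(m/2)=\delta m^2\Delta(m)\,,\qquad\Delta(m):=c+V(m)-\frac12\,U(m/2)-\frac{2t}m\,.
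\end{equation}

\begin{lemma}[Balls and shells]\label{upper}
Let $\delta$ be fixed, and let $L\to\infty$ and $|E|/L^2\to m>0$. If the sets $E$ are balls, then $\G(E)\to e_1(m)$. If they are spherical shells of thickness $1$, then $\limsup\G(E)\le e_2(m)+\pi\delta^2m$.
\end{lemma}

\begin{proof}
The values of $\W$ are given by Lemma~\ref{repr}. The balls have radius of order $L^{2/3}$, so $P(E)/L^2\to0$ and the mean of $k$ tends to $\alpha+\beta+\delta U(m)+\delta v(0)=1+\delta U(m)$.

For the shells we have $P(E)/L^2\to2m$, and the uniform probability measure on $E/L$ tends to the one on a sphere of area $m$. On this sphere, $\pi|y-x|^2$ is uniformly distributed on $[0,m]$. The mean of the first term of $k$ therefore has limit at most $\pi\delta^2/m$. The means of the other three terms tend to $\beta$, $0$ and $\delta V(m)$.
\end{proof}

\begin{lemma}[Uniform regularity]\label{unif}
There is $\Lambda$, depending only on $M$, with the following property. If $E^1,\dots,E^H$ is a generalised minimiser with total volume $\mu\in[1,ML^2]$, then each $E^i$ belongs to $\C_\Lambda$ up to a negligible set, and $H\le\Lambda/c_0$.
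\end{lemma}

\begin{proof}
If $|F|\le2ML^2$, then $g*\chi_F\le\|g_0\|_{L^1}+4\kappa M$. Comparing with a ball, we see that the total energy $e:=\sum_i\F_\eps(E^i)$ is at most $C\mu$.

Let $E$ be a component, let $F$ be any set, and let $a:=|E\Delta F|$. In proving~\eqref{Lmin} we may assume that $P(F)\le P(E)$. We may also assume that $a\le\mu/2$, since $P(E)\le C\mu$. Replacing $E$ by $F$, we get a family with volume $\mu'\in[\mu-a,\mu+a]$ and with energy
\[
e'\le e+P(F)-P(E)+Ca\le C\mu\,.
\]
If $\mu'>\mu$, we restore the volume by intersecting $F$ with a half-space, which does not increase the energy. If $\mu'\le\mu$, we dilate the whole family. As $g$ is non-increasing, the energy becomes at most $(\mu/\mu')^2e'\le e'+Ca$. In both cases minimality gives $e\le e'+Ca$, which yields~\eqref{Lmin}.

So $E$ is open with ${\rm C}^1$ boundary, and it is bounded by the density estimate. It is connected, because otherwise we could split it into two members of the family and lower the energy, as $g>0$. Finally, comparison with a ball gives $\sum_i\G(E^i)\le1+2M^2$. Since $\sum_iP(E^i)\le CML^2$, we get $\sum_i\W(E^i)\le\Lambda$ for $\Lambda$ large enough. The bound on $H$ follows from Proposition~\ref{LY}.
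\end{proof}

\subsection{The lower bound}

We now show that no set in $\C_\Lambda$ does appreciably better than a ball or a shell.

\begin{lemma}\label{lower}
For every $\eta>0$ there is $\delta_0>0$ such that the following holds for each fixed $\delta<\delta_0$. If $L_j\to\infty$, $E_j\in\C_\Lambda$, $|E_j|\to\infty$ and $|E_j|/L_j^2\to m\in[0,M]$, then
\[
\liminf\G(E_j)\ge\min\{e_1(m),e_2(m)\}-\eta\delta\,.
\]
\end{lemma}

\begin{proof}
We may assume that $\G(E_j)$ converges, that $\W(E_j)\to W$, and that $\diam E_j/L_j\to d\in[0,\infty]$. By~\eqref{density} we have $\diam E_j\le CL_j^2$, so the second term of $k$ tends to $\beta$ uniformly on $E_j-E_j$. Let $\bar u$ and $\bar v$ be the lower limits of the means over $E_j\times E_j$ of $u((y-x)/L_j^{2/3})$ and of $v((y-x)/L_j)$. The numbers $\eta',\tau$ and $d_0$ below are chosen independently of $\delta$ and of the sequence.

\case{I}{One has $d=0$.}
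By~\eqref{quad} we have $P(E_j)=o(L_j^2)$, so
\begin{equation}\label{caseI}
\lim\G(E_j)\ge W+m^2+\delta m^2\bar u\,,\qquad W\ge1\,.
\end{equation}
Fix $\eta'>0$. By Proposition~\ref{LY}(a) and a contradiction argument, there is $\tau>0$ with the following property. If $E\in\C_\Lambda$, $|E|>1/\tau$ and $\W(E)<1+\tau$, then $|E\Delta B|\le\eta'|E|$ for some ball $B$ with $|B|=|E|$.

If $W<1+\tau$, we deduce that $\bar u\ge U(m)-2\eta'u(0)$, and the limit is at least $e_1(m)-\eta\delta$ for $\eta'$ small. If $W\ge1+\tau$, the limit is at least $e_1(m)$ as soon as $\delta M^2u(0)\le\tau$.

\case{II}{One has $d>0$.}
By Proposition~\ref{LY}(b) and Lemma~\ref{PV},
\begin{equation}\label{caseII}
\lim\G(E_j)\ge e_2(m)+(W-2)+\delta m^2\big(\bar v-V(m)\big)\,,\qquad W\ge2\,.
\end{equation}
Fix $d_0>0$ with $v(d_0)\ge v(0)-\eta/M^2$. If $d\le d_0$, then $\bar v\ge V(m)-\eta/M^2$ and we are done.

Otherwise, we use Proposition~\ref{LY}(b) with $\lambda=d_0/\sqrt{2M}$. Given $\eta'>0$, it provides $\tau>0$ such that, if $W<2+\tau$, then for large $j$ the set $E_j/L_j$ lies within distance $\eta'$ of a sphere of area $a_j\le|E_j|/L_j^2$. The uniform probability measure $\mu_0$ on this sphere has constant potential $V(a_j)$ on it. Hence every probability measure $\mu$ on the sphere satisfies
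\[
\iint v(y-x)\,d\mu\,d\mu-V(a_j)=\iint v(y-x)\,d(\mu-\mu_0)\,d(\mu-\mu_0)\ge0\,.
\]
We take for $\mu$ the image of the uniform probability measure on $E_j/L_j$ under the nearest-point projection. Since $v$ is uniformly continuous and $V$ is non-increasing, we find $\bar v\ge V(m)-\eta/M^2$ for $\eta'$ small. Finally, if $W\ge2+\tau$, the claim follows from~\eqref{caseII} as soon as $\delta M^2v(0)\le\tau$.
\end{proof}

We can now count the components of the generalised minimisers.

\begin{prop}\label{count}
Let $\delta$ be fixed and small enough, and let $L_j\to\infty$. Consider generalised minimisers of volume $\mu_j\le ML_j^2$, with $\mu_j/L_j^2\to m>0$. Up to a subsequence, they have a fixed number $H$ of components $E_j^i$, and $|E_j^i|/L_j^2\to m_i$. Moreover, there are $n_1,\dots,n_H\in\{1,2\}$ such that, setting $n:=\sum_in_i$,
\begin{equation}\label{nm}
n(n-1)-C\delta\le m^2\le n(n+1)+C\delta\,,\qquad\Big|m_i-\frac{n_im}n\Big|\le C\sqrt\delta\,,
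\end{equation}
and $\limsup\G(E_j^i)\le e_{n_i}(m_i)+C\delta$. If $n\ge2$, then $2m/n\in[1,3]$ and
\begin{equation}\label{H}
H=n\quad\text{if }\Delta(2m/n)\ge1\,,\qquad H=\lceil n/2\rceil\quad\text{if }\Delta(2m/n)\le-1\,.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{unif}, we may assume that $H\le\Lambda/c_0$ is fixed, that the limits $m_i$ exist, and that the volume of each component either stays bounded or diverges. Let $H_0$ be the number of components of the first kind. For each of them $\liminf\G(E_j^i)\ge c_0$, because $P(E_j^i)\le\Lambda|E_j^i|$ by~\eqref{Lmin}.

For each of the other components, we choose $n_i\in\{1,2\}$ minimising $e_{n_i}(m_i)$. The sums below run over these components, so $\sum m_i=m$, and we set $n:=\sum n_i$. We apply Lemma~\ref{lower} with $\eta=c_0/(4\Lambda)$. As a competitor we take $b'$ shells of volume $2\mu_j/p$ and $p-2b'$ balls of volume $\mu_j/p$, where $p\ge1$ and $0\le b'\le p/2$ are integers. By Lemma~\ref{upper} and~\eqref{Delta}, we obtain
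\begin{equation}\label{compare}
c_0H_0+\sum e_{n_i}(m_i)-\frac\delta4\le p\,e_1\Big(\frac mp\Big)+\delta b'\Big(\frac{2m}p\Big)^2\Delta\Big(\frac{2m}p\Big)+\pi\delta^2M\,.
\end{equation}

With $b'=0$, this implies that for every $p\ge1$
\[
c_0H_0+n+\frac{m^2}n+\sum n_i\Big(\frac{m_i}{n_i}-\frac mn\Big)^2\le p+\frac{m^2}p+C\delta\,.
\]
The choice $p=n$ gives $H_0=0$ and the second estimate in~\eqref{nm}. It also shows that the upper bound for the total energy exceeds the sum of the lower bounds by at most $C\delta$. This gives the estimate on $\G(E_j^i)$. The choices $p=n\pm1$ give the first estimate in~\eqref{nm}, whose left half is trivial for $n=1$. In particular $2m/n\in[1,3]$ if $n\ge2$.

Let $b$ be the number of indices with $n_i=2$, so that $H=n-b$. By~\eqref{nm} and the uniform continuity of $f_1$ and $f_2$ on $[0,M]$, for small $\delta$ we have
\[
\sum e_{n_i}(m_i)\ge n+\frac{m^2}n+\delta\sum f_{n_i}\Big(\frac{n_im}n\Big)-\frac\delta4
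=n\,e_1\Big(\frac mn\Big)+\delta b\Big(\frac{2m}n\Big)^2\Delta\Big(\frac{2m}n\Big)-\frac\delta4\,.
\]
Inserting this in~\eqref{compare} with $p=n$, we find
\[
(b-b')\Big(\frac{2m}n\Big)^2\Delta\Big(\frac{2m}n\Big)\le\frac12+\pi\delta M<1\qquad\text{for all integers }0\le b'\le\frac n2\,.
\]
If $\Delta(2m/n)\ge1$, the choice $b'=0$ gives $b=0$. If $\Delta(2m/n)\le-1$, the choice $b'=\lfloor n/2\rfloor$ gives $b=\lfloor n/2\rfloor$. This is~\eqref{H}.
\end{proof}

\subsection{Proofs of the main results}

\proofof{Theorem~\ref{main}}
Multiplying $I$ and $J$ by a common factor, we may assume that $\min J>\sqrt2$ and $\max I<\sqrt6$. We take $t=0$, so that $\eps=1$, and $M:=3+\max J$. By Lemma~\ref{dense} we can choose $c,u,v$ so that
\[
\Delta\le-1\quad\text{on }I\cap[1,3]\,,\qquad\Delta\ge1\quad\text{on }J\cap[1,3]\,.
\]
We fix $\delta$ so small that Proposition~\ref{count} applies, and that~\eqref{nm} forces $n\le2$ for $m\in I$ and $n\ge2$ for $m\in J$.

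We claim that, for large $L$, every generalised minimiser with volume in $L^2I$ has one component, and every generalised minimiser with volume in $L^2J$ has at least two. Otherwise, we apply Proposition~\ref{count} to a sequence of counterexamples of the same kind, with $L_j\to\infty$. By compactness, we may assume that $\mu_j/L_j^2$ tends to some $m$ in $I$, or in $J$, respectively.

Let $m\in I$. Either $n=1$, or $n=2$ and $\Delta(m)\le-1$, and in both cases $H=1$. Let instead $m\in J$. Either $n\ge3$, and then $H\ge n/2>1$, or $n=2$ and $\Delta(m)\ge1$, and then $H=2$. This proves the claim.

By Proposition~\ref{genex}, we have $L^2I\subseteq\M(g)$ and $L^2J\cap\M(g)=\emptyset$. A rescaling concludes the proof.
\end{proof}

\proofof{Theorem~\ref{coupling}}
We take $u=v=0$, $c=1$, $M=3$ and the volume $2L^2$. Then $n=2$ in~\eqref{nm}, and $\Delta(2)=1-t$. We fix $\delta$ small enough for both $t=0$ and $t=2$, and we argue as in the previous proof. For large $L$ there is no minimiser when $t=0$, and there is one when $t=2$. The kernel is the same in the two cases, and the couplings are $\eps_2=1$ and $\eps_3=(1-2\kappa\delta/L^2)^{-1}>1$. Proposition~\ref{genex} provides $\eps_1$, and it remains to rescale the volume.
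\end{proof}

\proofof{Theorem~\ref{fragments}}
We take $u=v=0$, $c=-1$, $t=0$, $M=3$ and the volume $3L^2$. Along any sequence $L_j\to\infty$, Proposition~\ref{count} gives $n=3$ and $H=2$. Up to the order, we then have $n_1=1$, $n_2=2$ and $|m_i-i|\le C\sqrt\delta$.

The first component satisfies $\limsup\G(E_j^1)\le1+m_1^2+C\delta$. For small $\delta$ this is incompatible with~\eqref{caseII}. So~\eqref{caseI} holds, and it gives $\limsup\W(E_j^1)\le1+C\delta$. By Proposition~\ref{LY}(a), if $\delta$ is small in terms of $\eta$, then for large $j$ the set $L_j^{-2/3}E_j^1$ differs from a ball of volume $1$ by less than $\eta$.

The second component satisfies $\limsup\G(E_j^2)\le2+m_2^2/2+C\delta$, which is incompatible with~\eqref{caseI}. Hence $\liminf\diam E_j^2/L_j>0$, and the diameter of $L_j^{-2/3}E_j^2$ diverges.

Since this applies to a subsequence of any sequence of generalised minimisers, the conclusion holds for all of them when $L$ is large, after dividing lengths by $L^{2/3}$.
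\end{proof}

\end{document}
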